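# LOGARITHMIC DELAY OF RANDOM USEFUL PACKET FORWARDING

Claude

*Autonomous unpublished manuscript*

We prove that forwarding a random useful packet on the complete graph with $N$ nodes gives a mean stationary delay of order $\log N$ at every load below capacity. The same rule spreads $k$ packets in expected time at most $(1+o(1))k$ when $N\to\infty$ and $k/\log^2N\to\infty$.

**1. Introduction.** The Random-Useful discipline is a basic rule for broadcasting a stream of packets in a peer-to-peer network. We study it on the complete graph with nodes $1,\ldots,N$. Packets arrive according to a Poisson process of rate $\lambda$. Each is placed, independently, at a node chosen from a *source distribution* $p$. Let $S_v(t)$ be the set of packets held by node $v$ at time $t$. Every ordered pair $(u,v)$, called a link, rings at the times of an independent Poisson process of rate $1/N$. When it rings,

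$$S_v\to S_v\cup\{i\},\qquad i\text{ chosen uniformly from }S_u\setminus S_v,$$

and nothing happens if $S_u\subset S_v$. A packet leaves the system when all nodes hold it.

Counting the packets with each possible set of holders gives a Markov jump process, which is irreducible on the states accessible from the empty one. A node receives packets at rate less than 1, so the relevant loads are $\lambda<1$. When the process is positive recurrent, we denote by $D_N$ the mean stationary sojourn time of a packet. A packet with $j$ holders gains another at rate at most $j(N-j)/N$, with equality if it is alone in the system. Hence

$$D_N\ \ge\ D_N^{\rm free}:=\sum_{j=1}^{N-1}\frac{N}{j(N-j)}\ \ge\ 2\log N. \tag{1.1}$$

For a single source, Massoulié, Twigg, Gkantsidis and Rodriguez [8] and Massoulié and Twigg [7] proved that this discipline has the largest possible stability region on any finite network. Gopalan and Stolyar [4] extended the result to several sources. These theorems concern a fixed network and do not say how $D_N$ grows with $N$. For uniform $p$, Gopalan and Stolyar conjectured from simulations that the *slowdown* $D_N/D_N^{\rm free}$ has a finite limit for every $\lambda<1$. (Their time unit differs from ours by a factor $N$.) We know of no earlier polylogarithmic upper bound for $D_N$.

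Logarithmic delay near capacity is known for other schemes. Bonald et al. [1] obtained it by sending the latest useful packet, when a small fraction of the packets may be missed. Kim and Srikant [6] obtained it on an overlay built from random Hamiltonian cycles.

Our main result is that the slowdown of Random-Useful is bounded at every load, wherever the packets arrive.

THEOREM 1.1. *For every $\lambda\in(0,1)$, there are $C$ and $N_0$ such that, for all $N\ge N_0$ and every source distribution, the process is positive recurrent and*

$$2\log N\le D_N\le C\log N .$$

*Moreover, in the stationary regime, the largest number of packets missing at a node has mean at most $C\log N$.*

The same estimates apply to a fixed collection of packets.

THEOREM 1.2. *For every $\gamma>0$, there are $C$ and $N_0$ with the following property. Let $N\ge N_0$ and $\lambda=0$, and start with $k$ packets, each held by an arbitrary nonempty set of nodes. Then the expected time until all nodes hold all packets is at most*

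$$(1+\gamma)k+C\log^2N .$$

The leading constant is optimal. If each packet starts at one node, then some node lacks at least $k(N-1)/N$ packets and receives them at rate at most $(N-1)/N$, so the expected time is at least $k$.

For comparison, Sanghavi, Hajek and Massoulié [12] studied a model with synchronous rounds. They obtained $9k+O(\log N)$ from a single source, using a protocol that needs less information than ours. They also obtained $N+O(\log N)$ with a special protocol when every node starts with one packet. Optimal bounds for general placements are known with random linear network coding [3, 5]. Theorem 1.2 uses no coding.

Theorem 1.1 determines the order of the delay, and so proves the finiteness assertion in the conjecture of [4] for Random-Useful. We do not prove that the slowdown converges. That question remains open, as does the parallel conjecture of [4] for the Oldest-Useful discipline.

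The proofs rest on a drift estimate over a period of order $\log N$. In Section 2 we show that the nodes lacking the most packets receive at almost the full rate, except when most nodes hold nearly the same set. In Section 3 we show that the exception is rare when the backlog is large, unless almost all of the backlog is confined to a bounded number of nodes. In Section 4 we show that a confined backlog is released at almost the full rate, and we deduce the theorems.

Three ingredients are borrowed. Counting the packets confined to a set of nodes comes from the stability proofs in [7, 8]. The exponential potential of Section 2 is of a kind common in load balancing; see [10]. The choice of favorable times in Section 3.2 is a form of Pliss's lemma [11].

**2. Idle links and coherent states.** Fix $\varepsilon\in(0,1/20)$. Until Section 4.2, constants depend only on $\varepsilon$, and estimates are uniform in $\lambda\in[0,1)$, in $p$ and in the initial state. We put

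$$T=b\log N,$$

where the constant $b\ge1/\varepsilon$ is chosen after all the others. We always assume that $N$ is sufficiently large. We write $\Pi_a$ for a Poisson variable with mean $a$.

Departed packets are kept in the sets $S_v$, so that these sets increase. Loops $(v,v)$ ring like the other links and have no effect. Let $m_v$ be the number of packets that $v$ lacks, and set

$$M=\max_v m_v,\qquad d(u,v)=|S_u\setminus S_v|,\qquad \Delta(u,v)=d(u,v)+d(v,u).$$

We write $d_t$ and $\Delta_t$ for the values at time $t$.

Let $A(t)$ be the number of arrivals in $(0,t]$. Let $R_v(s,t)$ count the rings of links into $v$ and the arrivals at $v$ during $(s,t]$. This is a Poisson variable with mean at most $2(t-s)$, and $|S_v(t)\setminus S_v(s)|\le R_v(s,t)$. The event

$$\mathcal E=\{A(T)\le2T,\ R_v(0,T)\le3T\text{ for all }v\}$$

satisfies $\mathrm P(\mathcal E^c)\le(N+1)e^{-T/5}\to0$.

Define

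$$U=\frac1\varepsilon\log\Big(\frac1N\sum_ve^{\varepsilon m_v}\Big),\qquad \mu_v=\frac1Ne^{\varepsilon(m_v-U)} .$$

Then $\mu$ is a probability vector and $M-T\le U\le M$. By Markov's inequality,

$$\frac1N\#\{w:m_w\ge m_v+x\}\le e^{\varepsilon(U-m_v-x)}=\frac{e^{-\varepsilon x}}{N\mu_v}. \tag{2.1}$$

The unused capacity is measured by

$$I=\sum_v\mu_v\,\frac1N\#\{w:S_w\subset S_v\}.$$

Let $L=\lceil\varepsilon^{-1}\log(1/\varepsilon)\rceil$. Call a node $v$ *tight* if $m_v\ge U-L$ and at least $\varepsilon N$ nodes $w$ satisfy $\Delta(v,w)\le L$. Let $\varphi$ be the fraction of tight nodes.

LEMMA 2.1. *In every state, $I\le3\varepsilon+\varphi$.*

PROOF. By (2.1), the pairs $(v,w)$ with $m_w>m_v+L$ contribute at most $e^{-\varepsilon L}\le\varepsilon$ to $I$. The rest of $I$ is $\sum_v\mu_vf_v$, where $f_v$ is the fraction of nodes $w$ with $S_w\subset S_v$ and $m_w\le m_v+L$. For these $w$, we have $\Delta(v,w)=m_w-m_v\in[0,L]$.

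The nodes with $f_v<\varepsilon$ contribute at most $\varepsilon$. So do those with $m_v<U-L$, because they have $\mu_v\le\varepsilon/N$. Every other node is tight, and it contributes at most $1/N$ by (2.1) with $x=0$. $\square$

Given a constant $W$, call a state *coherent* if there is a node $z$ such that

$$m_z\ge U-L\qquad\text{and}\qquad\#\{u:\Delta(u,z)\le W\}\ge3N/4 .$$

The next lemma says that tight nodes are unlikely outside coherent states. The reason is that a node choosing from long lists of packets cannot stay close to another given node.

LEMMA 2.2. *There are constants $T_0$ and $W$ such that, for all $t\ge T_0$,*

$$\mathrm E\,I(t)\le4\varepsilon+\mathrm P(\text{the state at time $t$ is coherent}).$$

PROOF. By the Markov property, we may take $t=T_0$. Write $W=2W'+2L$, and let

$$E_{vw}=\{\Delta_{T_0}(v,w)\le L,\ \#\{u:d_{T_0}(u,v)\ge W'\}\ge N/8\}.$$

Suppose that at time $T_0$ the state is not coherent and $v$ is tight. Then more than $N/4$ nodes $u$ have $\Delta(u,v)>W$. By (2.1), at most $\varepsilon N$ nodes have $m_u\ge m_v+2L$. Since

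$$\Delta(u,v)=2d(u,v)+m_u-m_v,$$

at least $N/8$ nodes have $d(u,v)\ge W'$. Hence $E_{vw}$ occurs for at least $\varepsilon N$ nodes $w$, and

$$\mathrm E(\varphi(T_0);\text{ not coherent})\le\frac1{\varepsilon N^2}\sum_{v,w}\mathrm P(E_{vw}).$$

By Lemma 2.1 and the bound $I\le1$, it suffices to prove that $\mathrm P(E_{vw})\le\varepsilon^2/2$ for $v\ne w$.

Let $H=\{u:d_0(u,v)\ge W'-3T_0\}$. If $|H|<N/16$, then $E_{vw}$ requires $R_u(0,T_0)>3T_0$ for at least $N/16$ nodes $u$. This has probability at most $16\,\mathrm P(\Pi_{2T_0}>3T_0)$.

Suppose now that $|H|\ge N/16$. Let $\Omega$ be the event that, during $(0,T_0]$:

(i) $R_v(0,T_0)\le3T_0$;

(ii) the links from $H$ to $v$ ring at least $L+1$ times;

(iii) no directed path from $v$ to $w$ has its links ringing at increasing times.

Counting paths shows that (iii) fails with probability at most

$$\sum_{j\ge1}N^{j-1}\frac{(T_0/N)^j}{j!}\le\frac{e^{T_0}}N .$$

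Attach to each ring an independent uniform mark, which is used to choose the packet. Condition on the arrivals, on all ring times, and on the marks of rings into nodes other than $v$. On $\Omega$, these data determine $S_w(T_0)$, by (iii). By (i), the event $E_{vw}$ is possible only if

$$|S_w(T_0)\setminus S_v(0)|\le L+3T_0.$$

Assume this. At each of the first $L+1$ rings from $H$, node $v$ receives a uniform choice among at least $W'-6T_0$ packets, none of which is in $S_v(0)$. The choice lies in $S_w(T_0)$ with conditional probability at most $(L+3T_0)/(W'-6T_0)$. If none of the choices does, then $d_{T_0}(v,w)>L$ and $E_{vw}$ fails. Thus, in both cases,

$$\mathrm P(E_{vw})\le16\,\mathrm P(\Pi_{2T_0}>3T_0)+\mathrm P(\Pi_{T_0/16}\le L)+\frac{e^{T_0}}N+\frac{(L+1)(L+3T_0)}{W'-6T_0}.$$

It remains to take $T_0$, then $W'$, and then $N$ large. $\square$

From now on, $W$ is fixed. Let $G(t)$ be the time spent in coherent states during $[0,t]$.

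LEMMA 2.3. *There is a random variable $X_U\in[0,T]$ such that*

$$U(T)\le U(0)+A(T)-T+X_U,\qquad \mathrm EX_U\le6\varepsilon T+\mathrm E\,G(T).$$

PROOF. An arrival raises $U$ by at most 1. A transmission to $v$ lowers it by

$$-\varepsilon^{-1}\log\big(1-\mu_v(1-e^{-\varepsilon})\big)\ge(1-\varepsilon)\mu_v .$$

Let $J$ start at 0 and increase by $\mu_v(t-)$ at every transmission to $v$. The first inequality holds with $X_U=(T-(1-\varepsilon)J(T))^+$.

The process $J(t)-\int_0^t(1-I(s))\,ds$ is a martingale whose variance at time $T$ is at most $T$. By Lemma 2.2,

$$\mathrm EX_U\le\varepsilon T+\mathrm E\int_0^TI(s)\,ds+\sqrt T\le5\varepsilon T+T_0+\sqrt T+\mathrm E\,G(T),$$

which gives the second inequality for large $N$. $\square$

**3. Coherent states with a large backlog.** A packet is *confined* to a set $H$ if all its holders are in $H$. Given an integer $h$, let $Y$ be the largest number of packets confined to one set of $h$ nodes. This section proves the following result.

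PROPOSITION 3.1. *There are constants $h$ and $C_1$ such that, if $b$ is large enough and*

$$U(0)\ge Y(0)+C_1T,$$

*then $\mathrm E\,G(T)\le3\varepsilon T$.*

The idea is that a packet with few holders multiplies exponentially in coherent states. If these states were frequent, more packets would reach half of the nodes than the links are able to carry.

When the state at time $t$ is coherent, let $z(t)$ be the first node satisfying the definition, and call

$$\mathcal C(t)=\{u:\Delta_t(u,z(t))\le W\}$$

the *core*. Any two cores intersect. Let the states at times $s\le t$ be coherent and take $y\in\mathcal C(s)\cap\mathcal C(t)$. Since $S_y(s)\subset S_y(t)$, for every node $u$ and every $v\in\mathcal C(t)$ we have

$$\begin{aligned}
d_t(u,v)&\le R_u(s,t)+d_s(u,z(s))+d_s(z(s),y)+d_t(y,v)\\
&\le R_u(s,t)+d_s(u,z(s))+3W.
\end{aligned} \tag{3.1}$$

A *delivery* is a transmission made from a coherent state to a node of its core. A packet is *rare* if it has at most $N/2$ holders. At least $N/4$ nodes of the core lack any given rare packet. Hence, in a coherent state, a holder $u$ of a rare packet delivers that packet at rate at least

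$$\Big(4\max_{v\in\mathcal C(t)}d_t(u,v)\Big)^{-1}. \tag{3.2}$$

3.1. *Growth of a family of rare packets.* Coherent times may be irregularly spaced, and they may depend on the packets under study. We therefore measure growth against

$$\Gamma(t)=G(t)-\varepsilon t/2 .$$

Put $\eta=\varepsilon^2/100$.

LEMMA 3.1. *There are integers $K$ and $n$ with the following property. Let $\sigma$ be a stopping time. Suppose that the history up to $\sigma$ specifies deliveries of $n$ distinct packets, to nodes $u_1,\ldots,u_n$ at times $s_1,\ldots,s_n\le\sigma$, such that*

$$\sum_{l=1}^nR_{u_l}(s_l,\sigma)\le2n/\eta. \tag{3.3}$$

*Given this history, the probability is at most $\eta$ that there exists $t\ge\sigma$ at which all $n$ packets are rare and*

$$\min_{[\sigma,t]}\Gamma\ge\Gamma(\sigma)-1,\qquad\Gamma(t)\ge\Gamma(\sigma)+2^K\log N. \tag{3.4}$$

PROOF. Call a pair $(i,u)$ a *carrier* if one of the $n$ packets, $i$, has been delivered to $u$, either in a specified delivery or after $\sigma$. If this happened at time $s$, the *age* of the carrier at time $t$ is $R_u(s,t)$. Let

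$$c=\frac1{8(4W+1)},\qquad K=\Big\lceil\frac{64}{c\varepsilon}\Big\rceil,\qquad\beta=\frac1{2K}.$$

For $1\le r\le K$, define

$$Z_r=\sum_{\text{carriers}}(1-2^{-r})^{\text{age}},\qquad\text{and put}\qquad F=\sum_{r=1}^K2^r\log Z_r .$$

Let $F_0=2^{K+1}\log(K^22^K)$. Let $\xi$ be the first time $t\ge\sigma$ at which $F<F_0$ or one of the $n$ packets is not rare. Since $Z_r\le Z_K$ for all $r$, we have $Z_K\ge K^22^K$ before $\xi$. We estimate the two kinds of jumps of $F$ before $\xi$.

*Aging.* The carriers at a node $u$ age by one unit at rate at most 2. Let $x_{r,u}$ be their share of $Z_r$, so that $\sum_ux_{r,u}=1$. Their aging lowers $F$ by

$$\delta_u=-\sum_r2^r\log(1-2^{-r}x_{r,u})\le2\sum_rx_{r,u}.$$

Thus $\sum_u\beta\delta_u\le1$. As $e^x-1\le2x$ on $[0,1]$,

$$2\sum_u(e^{\beta\delta_u}-1)\le4. \tag{3.5}$$

*Births.* Let $\Lambda$ be the rate at which new carriers appear in a coherent state. Apply (3.1) from just before the delivery that created a carrier. By (3.2), a carrier of age $a$ contributes at least $1/(4(4W+1+a))$ to $\Lambda$. Also,

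$$\sum_{r\ge1}2^{-r}(1-2^{-r})^a\le2\int_0^1(1-x)^a\,dx=\frac2{a+1}.$$

Therefore $\Lambda\ge c\sum_r2^{-r}Z_r$. Adding a carrier raises $F$ by

$$\delta=\sum_r2^r\log(1+1/Z_r).$$

If all $Z_r\ge1$ and $\beta\delta\le1$, the Cauchy–Schwarz inequality gives

$$\Lambda(1-e^{-\beta\delta})\ge\frac{c\beta}4\Big(\sum_r2^{-r}Z_r\Big)\Big(\sum_r\frac{2^r}{Z_r}\Big)\ge\frac{c\beta K^2}4=\frac{cK}8 .$$

Otherwise $\delta\ge1$, and the left-hand side is at least $c2^{-K}Z_K\beta/2\ge cK/4$. In either case,

$$\Lambda(1-e^{-\beta\delta})\ge8/\varepsilon. \tag{3.6}$$

A birth at $u$ also ages the carriers already there. The combined increment of $F$ is at least $\delta-\delta_u$, and

$$e^{\beta(\delta_u-\delta)}-1\le(e^{\beta\delta_u}-1)-(1-e^{-\beta\delta}).$$

By (3.5) and (3.6), the drift of $e^{-\beta F}$ before $\xi$ is thus at most

$$\big(4-(8/\varepsilon)\mathbf 1_{\{\text{coherent}\}}\big)e^{-\beta F}=-(8/\varepsilon)\,\Gamma'(t)\,e^{-\beta F}.$$

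It follows that $\exp(-\beta F+8\Gamma/\varepsilon)$, started at $\sigma$ and stopped at $\xi$, is a positive supermartingale.

By (3.3) and Jensen's inequality, $Z_r(\sigma)\ge n2^{-2/\eta}$ for all $r$. Choose $n$ so large that this implies

$$\beta F(\sigma)\ge\beta F_0+8/\varepsilon+\log(1/\eta).$$

By the maximal inequality, with conditional probability at least $1-\eta$,

$$\beta F(s)\ge\beta F_0+(8/\varepsilon)\big(\Gamma(s)-\Gamma(\sigma)+1\big)\qquad\text{for all }s\in[\sigma,\xi]. \tag{3.7}$$

Suppose that (3.7) holds and that a time $t$ as in the statement exists. The first part of (3.4) then excludes $\xi\le t$, and the second gives $\beta F(t)>2^{K+1}\log N$. But there are at most $nN\le N^2$ carriers, so $\beta F(t)\le2^{K+1}\log N$. This is a contradiction. $\square$

3.2. *Many disjoint families.* Put $q=256/\varepsilon$ and choose $\rho$ with $\mathrm P(\Pi_{\rho/q}<n)\le\eta$. The constants of Proposition 3.1 are given by

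$$B=6\rho+16,\qquad h=\lceil2B\rceil,\qquad C_1=B+2B(B+4)+6 .$$

We require $b\ge5\cdot2^K/\varepsilon$.

For a coherent initial state, let $\mathcal Q$ be the set of packets that $z(0)$ lacks at time 0. Put $e_u=d_0(u,z(0))=|S_u(0)\cap\mathcal Q|$, and give each $i\in\mathcal Q$ the weight

$$a_i=\min\Big\{\frac1T,\ \sum_{u:\,i\in S_u(0)}\frac1{e_u+4T}\Big\}.$$

LEMMA 3.2. *If the initial state is coherent and $U(0)\ge Y(0)+(C_1-5)T$, then $\sum_{i\in\mathcal Q}a_i\ge B$.*

PROOF. Suppose that the sum is less than $B$. Then fewer than $BT$ packets have weight $1/T$. Call the other packets of $\mathcal Q$ slow, and let $g_u$ be the number of slow packets held by $u$. Since $e_u\le g_u+BT$,

$$B>\sum_{i\text{ slow}}a_i=\sum_u\frac{g_u}{e_u+4T}\ge\sum_u\frac{g_u}{g_u+(B+4)T}.$$

Hence $H=\{u:g_u\ge(B+4)T\}$ has at most $2B$ elements, and

$$\sum_{u\notin H}g_u\le2B(B+4)T.$$

A slow packet that is not counted in the last sum is confined to $H$. Therefore

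$$U(0)-L\le|\mathcal Q|\le Y(0)+(C_1-6)T,$$

which is impossible when $T>L$. $\square$

LEMMA 3.3. *Under the hypotheses of Lemma 3.2, $\mathrm P(G(T)\ge\varepsilon T)\le\varepsilon$.*

PROOF. *First step: selecting packets.* We select packets of $\mathcal Q$ as they are delivered. Let $\zeta$ be the first time at which some $R_v(0,t)$ exceeds $3T$ or more than $2\rho T$ packets have been selected.

Before $\zeta$, each node of $\mathcal C(0)$ holds at most $W+3T\le4T$ packets of $\mathcal Q$. A packet that is not rare is held by at least $N/4$ of these nodes. Consequently,

$$\text{before $\zeta$, at most $16T$ packets of $\mathcal Q$ are not rare.} \tag{3.8}$$

By (3.1) and (3.2), at coherent times before $\zeta$, a rare packet $i\in\mathcal Q$ is delivered at rate at least $a_i/4$. Since $a_i\le1/T$, Lemma 3.2 shows that the rare packets of $\mathcal Q$ not yet selected are delivered at total rate at least

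$$(B-16-2\rho)/4=\rho.$$

Up to $\zeta\wedge T$, we select the packet of each such delivery with probability $\rho$ divided by the current total rate, using independent extra randomness.

Selections then occur at rate exactly $\rho$ in coherent states. By the time change theorem for point processes [2], their number at time $t\le\zeta\wedge T$ can be represented as $\mathcal N(G(t))$, where $\mathcal N$ is a Poisson process of rate $\rho$. In particular,

$$\mathrm P(\zeta\le T)\le\mathrm P(\mathcal E^c)+\mathrm P(\Pi_{\rho T}>2\rho T)\le\varepsilon/2. \tag{3.9}$$

*Second step: favorable times.* Let $t_j=\inf\{t:G(t)\ge j/q\}$. Call $j\ge1$ *favorable* if

$$t_{j+1}\le\min\{T,t_j+1\},\qquad\min_{[t_{j+1},T]}\Gamma\ge\Gamma(t_{j+1})-1,\qquad\Gamma(T)\ge\Gamma(t_{j+1})+\varepsilon T/5 .$$

We claim that there are at least $32T$ favorable indices when $G(T)\ge\varepsilon T$.

In that case $\Gamma(T)\ge\varepsilon T/2$. For $y\in[0,\varepsilon T/4]$, let $s$ be the last time in $[0,T]$ with $\Gamma(s)=y$, so that $\Gamma\ge y$ on $[s,T]$. Choose $j$ with $(j-1)/q\le G(s)<j/q$. Since $G(T)-G(s)\ge\varepsilon T/4\ge2/q$, we have $s<t_j<t_{j+1}\le T$. Moreover,

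$$y\le\Gamma(t_{j+1})\le y+\frac2q-\frac\varepsilon2(t_{j+1}-s).$$

This gives $t_{j+1}-t_j\le4/(\varepsilon q)\le1$, as well as the two conditions on $\Gamma$. Thus $j$ is favorable. The same display shows that the values of $y$ leading to a given $j$ lie in an interval of length $2/q$. There are therefore at least $q\varepsilon T/8=32T$ favorable indices.

*Third step: counting failures.* Say that $j$ *fails* if $\zeta>T$, $j$ is favorable, and every packet selected during $(t_j,t_{j+1}]$ is rare at time $T$. Then one of the following occurs.

(a) Fewer than $n$ packets are selected in this interval. By the choice of $\rho$, this case has probability at most $\eta$.

(b) The first $n$ selections in the interval, made at nodes $u_l$ and times $s_l$, satisfy $\sum_lR_{u_l}(s_l,s_l+1)>2n/\eta$. Each term has conditional mean at most 2 given the history up to $s_l$. So this case also has probability at most $\eta$.

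(c) These $n$ selections satisfy (3.3) with $\sigma=t_{j+1}$, and the event of Lemma 3.1 occurs with $t=T$. Here we use $\varepsilon T/5\ge2^K\log N$. This case has probability at most $\eta$.

Only indices $j\le qT$ can fail, so the expected number of failures is at most $3\eta qT$.

Different intervals select different packets. By (3.8), on $\{\zeta>T\}$ at most $16T$ favorable indices do not fail. The second step and Markov's inequality now give

$$\mathrm P(G(T)\ge\varepsilon T,\ \zeta>T)\le\frac{3\eta qT}{16T}<\frac\varepsilon2 .$$

Together with (3.9), this proves the lemma. $\square$

PROOF OF PROPOSITION 3.1. Let $\sigma$ be the first time at which the state is coherent. On $\mathcal E\cap\{\sigma\le T\}$, each $m_v$ has fallen by at most $3T$ at time $\sigma$, and $Y$ has risen by at most $2T$. Hence

$$U(\sigma)\ge Y(\sigma)+(C_1-5)T.$$

By the strong Markov property and Lemma 3.3,

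$$\mathrm P(G(T)\ge\varepsilon T)\le\mathrm P(\mathcal E^c)+\varepsilon\le2\varepsilon .$$

Since $G(T)\le T$, the proposition follows. $\square$

**4. Delay and completion time.**

4.1. *The drift estimate.* It remains to treat the states in which $Y$ is close to $U$. Let $Y^0(t)$ be defined like $Y(t)$, but counting only the packets present at time 0. Put

$$X_Y=(Y^0(T)-Y(0)+T)^+ .$$

Then $X_Y\in[0,T]$ and

$$Y(T)\le Y(0)+A(T)-T+X_Y. \tag{4.1}$$

LEMMA 4.1. *There is a constant $C_2$ such that, if $b>2h/\varepsilon^2$,*

$$Y(0)\ge C_2T\qquad\text{and}\qquad U(0)\le Y(0)+(C_1+2)T,$$

*then $\mathrm EX_Y\le3\varepsilon T$.*

PROOF. Fix a set $H$ of $h$ nodes, and let $Y_H^0(t)$ count the initial packets still confined to it. Since $d(u,v)\le M$, each of them is transmitted outside $H$ at rate at least $(1-h/N)/M(t)$. As long as $A(t)\le2T$,

$$M(t)\le U(0)+3T\le Y(0)+(C_1+5)T.$$

If also $Y^0_H(t)\ge Y(0)-T$, then $Y_H^0$ decreases by one at rate at least

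$$\Big(1-\frac hN\Big)\frac{Y(0)-T}{Y(0)+(C_1+5)T}\ge1-\varepsilon,$$

provided $C_2$ is large. As $Y^0_H(0)\le Y(0)$, comparison with a Poisson process gives

$$\begin{aligned}
\mathrm P\big(A(T)\le2T,\ Y_H^0(T)>Y(0)-(1-2\varepsilon)T\big)&\le\mathrm P\big(\Pi_{(1-\varepsilon)T}<(1-2\varepsilon)T\big)\\
&\le e^{-\varepsilon^2T/2}.
\end{aligned}$$

There are at most $N^h$ sets $H$, so $\mathrm P(X_Y>2\varepsilon T)\to0$. The lemma follows because $X_Y\le T$. $\square$

We now fix $b$ satisfying all the preceding requirements, and define

$$V=\max\{U,\ Y+(C_1+1)T\},\qquad C_3=C_1+C_2+2 .$$

Note that $V\ge0$ and $M\le V+T$.

PROPOSITION 4.1. *There is a random variable $X\in[0,T]$ such that*

$$V(T)\le V(0)+A(T)-T+X,$$

*and $\mathrm EX\le12\varepsilon T$ whenever $V(0)\ge C_3T$.*

PROOF. Call a term in the maximum defining $V$ active if its initial value is at least $V(0)-T$. Each term rises by at most $A(T)$, so an inactive term is at most $V(0)+A(T)-T$ at time $T$. By Lemma 2.3 and (4.1), we can take for $X$ the largest of those variables $X_U$, $X_Y$ that correspond to active terms.

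If $U$ is active, then $U(0)\ge Y(0)+C_1T$. Lemma 2.3 and Proposition 3.1 give $\mathrm EX_U\le9\varepsilon T$. If the second term is active and $V(0)\ge C_3T$, then Lemma 4.1 gives $\mathrm EX_Y\le3\varepsilon T$. $\square$

4.2. *The stationary regime.* Let $0<\lambda<1$ and $\alpha=(1-\lambda)/2$. Call a packet *common* if at most $\alpha N$ nodes lack it.

LEMMA 4.2. *If a packet is common at time 0, its expected remaining sojourn time is at most*

$$2M(0)/\alpha+8(1+\log N)/\alpha^2 .$$

PROOF. Suppose that $v$ still lacks the packet at time $t$. Then every ring from an initial holder of the packet to $v$ has produced a transmission. The number of these rings is therefore at most $M(0)+A(t)$. This number is Poisson with mean at least $(1-\alpha)t$ and is independent of $A(t)$.

We apply the exponential Chebyshev inequality with $x=\alpha/4$, using $e^{\pm x}-1\le\pm x+x^2$. The probability that some node lacks the packet at time $t$ is at most

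$$N\exp\big(xM(0)-(\alpha x-2x^2)t\big)=N\exp\big(\alpha M(0)/4-\alpha^2t/8\big).$$

Integrating the minimum of this bound and 1 proves the lemma. $\square$

PROOF OF THEOREM 1.1. Take $\varepsilon=\alpha/12$. The variable $A(T)-T+X$ in Proposition 4.1 has second moment at most $3T^2$. Its mean is at most $-\alpha T$ when $V(0)\ge C_3T$, and at most $T$ in any case. Hence, for every initial state,

$$\mathrm E\,V(T)^2\le V(0)^2-2\alpha TV(0)+(4C_3+3)T^2. \tag{4.2}$$

There are at most $NM\le N(V+T)$ packets in the system, so the sublevel sets of $V$ are finite. Foster's criterion, applied to the process observed at multiples of $T$, gives positive recurrence. By the standard moment bound ([9], Theorem 14.3.7), (4.2) also gives $2\alpha\,\mathrm E_\pi V\le(4C_3+3)T$, where $\pi$ is the stationary distribution. Thus

$$\mathrm E_\pi M\le C\log N, \tag{4.3}$$

with $C$ depending only on $\lambda$.

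Tag a packet arriving in the stationary regime, and let $\tau$ be the time it takes to become common. Since $\sum_vm_v\le NM$, at most $M/\alpha$ packets are not common. Little's law gives

$$\lambda\,\mathrm E\tau\le\mathrm E_\pi M/\alpha .$$

Because arrivals are Poisson, the state just before the tagged arrival has law $\pi$. Also, $M$ rises only at arrivals, by at most one each time. By optional stopping, the expected value of $M$ when the tagged packet becomes common is at most $\mathrm E_\pi M+1+\lambda\mathrm E\tau$. The strong Markov property and Lemma 4.2 now yield

$$D_N\le\mathrm E\tau+\frac2\alpha\big(\mathrm E_\pi M+1+\lambda\mathrm E\tau\big)+\frac8{\alpha^2}(1+\log N).$$

By (4.3), this is $O(\log N)$, uniformly in $p$. The lower bound is (1.1). $\square$

4.3. *A fixed collection of packets.*

PROOF OF THEOREM 1.2. Choose $\varepsilon$ with $(1-12\varepsilon)^{-1}\le1+\gamma$. Let $\nu$ be the first multiple of $T$ at which $V<C_3T$. Since there are no arrivals, Proposition 4.1 shows that

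$$V(jT\wedge\nu)+(1-12\varepsilon)(jT\wedge\nu),\qquad j\ge0,$$

is a nonnegative supermartingale. As $V(0)\le k+(C_1+1)T$, we obtain

$$\mathrm E\nu\le(1+\gamma)k+O(\log N). \tag{4.4}$$

From time $\nu$ on, $M\le m:=(C_3+1)T$, and at most $Nm$ packets remain. A packet with $j$ holders gains another at rate at least $j(N-j)/(Nm)$. Its remaining time is therefore stochastically at most $m\Theta$, where $\Theta$ is a sum of independent exponential variables with rates $j(N-j)/N$, $1\le j<N$. These rates are at least $\min\{j,N-j\}/2$, so

$$\mathrm Ee^{\Theta/4}\le\exp\Big(\sum_{j=1}^{N-1}\frac1{\min\{j,N-j\}}\Big)\le e^2N^2 .$$

By Jensen's inequality, the largest of the remaining times has mean at most $4m\log(e^2N^3m)=O(\log^2N)$. Adding this to (4.4) completes the proof. $\square$
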